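\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Unreachable fluid configurations]{Unreachable Fluid Configurations and the Weak Hopf-Rinow Problem on the Flat Two-Torus}
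\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58D05; Secondary 35Q31.}
\keywords{Euler equations, area-preserving diffeomorphisms, two-point problem, Hopf-Rinow theorem, laminates}

\begin{abstract}
The weak hydrodynamical Hopf-Rinow problem asks whether every attainable configuration of an ideal fluid is the endpoint of some Euler flow, minimizing or not. On the flat two-dimensional torus we show that the answer is negative for configurations of class $C^1$. A generic area-preserving diffeomorphism in a $C^1$ neighborhood of the identity is not the endpoint of any Euler flow with bounded vorticity. In contrast, we prove that a configuration close to the identity in $H^s$, $s>2$, is the endpoint of exactly one such flow up to Galilean translation, with no restriction on the size of the competing flows. Both results rest on a sharp inequality for the deformation of the fluid along a single trajectory.
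\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Arnold \cite{Arnold}, the motions of an ideal fluid are the geodesics of the kinetic energy metric on the group of volume-preserving diffeomorphisms. Ebin and Marsden \cite{EM} showed that this metric has a smooth exponential map in Sobolev spaces of high enough order. In two dimensions the geodesics exist for all time, and Yudovich \cite{Yudovich} extended global existence and uniqueness to all initial data with bounded vorticity.

On a complete manifold of finite dimension any two points are joined by a geodesic. Whether two-dimensional fluids share this property is the surjectivity problem of \cite{KMS}, see also \cite{DE}. Drivas, Heslin and Misio{\l}ek \cite{DHM} call it the weak hydrodynamical Hopf-Rinow problem, the strong problem being the one which asks for a minimizing geodesic. They record both as open on the flat torus $\T^2$, solve the strong problem in a small $H^s$ neighborhood of the identity and reduce its global version to a question about metric betweenness.

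Shnirelman \cite{Shn85} showed that minimizers can fail to exist in three dimensions, and Brenier \cite{Brenier} restored them in a class of generalized flows. Arguments which compare actions say little about the weak problem, where one has to control all Euler flows with given endpoints, however long. In two dimensions the exponential map is known to be Fredholm of index zero \cite{EMP, Shn05}, and geodesics are as regular as their endpoints \cite{Heslin}. Irregular incompressible motions of controlled cost between planar configurations were recently constructed in \cite{SZ}. These results give no bound on an Euler flow in terms of its endpoint.

Our principal result is Theorem~\ref{main}, which answers the weak problem on $\T^2$ in the negative for configurations of class $C^1$. In a $C^1$ neighborhood of the identity every area-preserving diffeomorphism can be attained with finite kinetic energy, but a generic one is not the endpoint of any Euler flow in the Yudovich class. This is deduced from a statement about smooth maps, Proposition~\ref{smooth version}. An arbitrarily small $C^1$ perturbation of the target can force \emph{every} Euler flow reaching it to have arbitrarily large vorticity.

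This is a nonlinear effect. When the two-point problem is linearized at the state of rest, the vorticity is the curl of the prescribed displacement and is bounded by its $C^1$ norm. The result also differs from the ill-posedness of the Cauchy problem in $C^1$ \cite{BL, ElM}, where the velocity gradient becomes unbounded but the Yudovich solution persists. It is closer in spirit to the existence of continuous densities which are not Jacobians of bi-Lipschitz maps \cite{BK, McM}.

In the Sobolev topology the local picture is the opposite one. We prove in Theorem~\ref{uniqueness} that, for $s>2$, the radial geodesic to a point of a small $H^s$ normal neighborhood is the only Euler flow with that endpoint, apart from its Galilean translates. In \cite{DHM} it was shown to be the only minimizer. We do not decide whether every attainable configuration of class $H^s$, $s>2$, is the endpoint of an Euler flow. Our unreachable configurations are only known to be $C^1$.

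The proofs study the velocity gradient along one particle path. It is a curve of traceless matrices with constant curl, and the target prescribes the total deformation which this curve produces. We identify the curves which, for a given deformation, minimize the time integral of minus the determinant plus a multiple of the curl. Since the determinant is a null Lagrangian, this rules out hidden oscillations of the flow wherever its gradient is close to such a minimizer. There every Euler flow must respond to a fine shear of the target in one predictable way. We show that these responses form a controllable system, and we steer it along an unbounded family of minimizers while the target barely moves. The use of iterated laminates to defeat an endpoint estimate is inspired by \cite{CFM}.

The paper is organized as follows. Section~\ref{background} collects the background on Euler flows and their gradients along trajectories. In Section~\ref{inequality} we prove the sharp inequality, and in Section~\ref{unique section} we apply it to uniqueness. Section~\ref{control} contains the controllability theorem. The unreachable configurations are constructed in Section~\ref{failure}.

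\section{Technical background}\label{background}

We work on $\T^2=\R^2/\Z^2$ and identify $\R^2$ with $\mathbb C$. The rotation by the angle $\theta$ is $R_\theta$. Matrices carry the Euclidean norm, $\curl B=B_{21}-B_{12}$ and $(v\otimes w)x=(w\cdot x)v$. Unmarked norms $\norm{\cdot}$ are those of $L^2(0,1)$. The constant $C$ may change from line to line.

\subsection{Euler flows}
By an \emph{Euler flow} we mean a weak solution $u$ of the Euler equations on $[0,1]\times\T^2$ with bounded vorticity $\omega=\curl\nabla u$, together with its flow $\gamma$. We lift $\gamma$ to $\R^2$ with $\gamma(0)=\id$. The \emph{endpoint} of the flow is the map $\gamma(1)$ of $\T^2$. All geodesics of class $H^s$, $s>2$, are Euler flows, and other time intervals reduce to $[0,1]$ by scaling.

We use the following standard facts \cite{MP, Yudovich}. The maps $\gamma(t)$ are area-preserving homeomorphisms which transport $\omega$, and the mean velocity is conserved. For $m\in\Z^2$ the Galilean translate $\gamma(t)+tm$ is an Euler flow with the same endpoint. We call an Euler flow a \emph{$K$-flow} if $\norm{\omega}_{L^\infty}\le K$ and its mean velocity lies in $[0,1]^2$. For fixed $K$ the gradients $\nabla u(t)$ are bounded in every $L^p$, $p<\infty$. Moreover, every sequence of $K$-flows has a subsequence which converges to a $K$-flow, in the sense that $u_j$, $\gamma_j$ and $\gamma_j^{-1}$ converge uniformly.

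Since $\det\nabla u=\partial_1(u_1\partial_2u_2)-\partial_2(u_1\partial_1u_2)$, we have
\begin{equation}\label{null}
\int_{\T^2}\det\nabla u\,dx=0\qquad\text{for all }u\in H^1(\T^2,\R^2),
\end{equation}
and along a convergent sequence of $K$-flows
\begin{equation}\label{weak}
\nabla u_j\rightharpoonup\nabla u,\qquad \det\nabla u_j\rightharpoonup\det\nabla u\qquad\text{in }L^2([0,1]\times\T^2).
\end{equation}
Let $M_r$ be the maximal operator over balls of radius at most $r$, and let $M=M_\infty$. For a continuous Sobolev function $w$ on $\R^2$ one has, cf. \cite{CDL},
\begin{equation}\label{maximal}
\abs{w(x)-w(x')}\le C\abs{x-x'}\bigl(M_r\abs{\nabla w}(x)+M_r\abs{\nabla w}(x')\bigr),\qquad \abs{x-x'}\le r/2.
\end{equation}

\subsection{Linear motions}
A \emph{linear motion} is an element of the Hilbert space
\begin{equation*}
\PP=\bigl\{L\in L^2\bigl([0,1],\mathfrak{sl}_2(\R)\bigr):\ \curl L(t)\text{ is independent of }t\bigr\}.
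\end{equation*}
We write $\omega=\omega(L)$ for this constant and define $A(t)\in SL_2(\R)$ by $\dot A=LA$, $A(0)=I$. The quadratic form
\begin{equation*}
\Phi(L)=-\int_0^1\det L(t)\,dt
\end{equation*}
will play the central role.

Each unit vector $\xi$ gives coordinates on $\PP$. Write
\begin{equation*}
z(t)=A(t)\xi=e^{\lambda(t)}\xi,\qquad \lambda=\rho+i\theta,\qquad\lambda(0)=0.
\end{equation*}
In the orthonormal frame $(z/\abs z,\,iz/\abs z)$ we have
\begin{equation}\label{frame}
L=\begin{pmatrix}\dot\rho&\dot\theta-\omega\\ \dot\theta&-\dot\rho\end{pmatrix},
\qquad\text{and hence}\qquad
\Phi(L)=\norm{\dot\lambda}^2-\omega\,\theta(1).
\end{equation}
The map $L\mapsto(\lambda,\omega)$ is a diffeomorphism onto $\{\lambda\in H^1([0,1],\mathbb C):\lambda(0)=0\}\times\R$. Its derivatives, and those of its inverse, are bounded on bounded sets. As $\det A=1$, there is a real function $\zeta$ with $A(i\xi)=(\zeta+ie^{-2\rho})z$. Differentiating this relation gives
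\begin{equation}\label{zeta}
\dot\zeta=(2\dot\theta-\omega)e^{-2\rho},\qquad\zeta(0)=0.
\end{equation}

The \emph{fiber} of $L$ is the set of linear motions with the same values of $\lambda(1)$ and $\zeta(1)$, that is, with the same matrix $A(1)$ and the same total rotation $\theta(1)$. It does not depend on $\xi$, because the difference of two total rotations with the same $A(1)$ is a continuous function of $\xi$ with values in $2\pi\Z$. Set
\begin{equation*}
\sigma=\int_0^1e^{-2\rho}\,dt,\qquad y=\sigma^{-1/2}e^{-\rho},
\end{equation*}
so that $\norm y=1$. By \eqref{zeta},
\begin{equation}\label{omega}
\omega=2\int_0^1\dot\theta\,y^2\,dt-\zeta(1)\,y(0)^2.
\end{equation}
Each fiber is therefore parameterized by $\lambda$, which ranges over an affine Hilbert space. From $1\le\max y^2\le1+2\norm{\dot\rho}\max y$ we get $\max y\le1+2\norm{\dot\rho}$, and so
\begin{equation}\label{growth}
\abs\omega+\sigma^{-1}\le C\bigl(1+\abs{\zeta(1)}\bigr)\bigl(1+\norm{\dot\lambda}^2\bigr).
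\end{equation}

Given an Euler flow, we attach to the particle $a\in\T^2$ the curve
\begin{equation*}
L(a):t\mapsto\nabla u(t,\gamma(t,a)).
\end{equation*}
Transport of vorticity means that $L(a)\in\PP$ for almost every $a$. Although $\gamma(t)$ need not be Lipschitz, the endpoint still determines the fiber of $L(a)$. The first part of the next lemma is well known, cf. \cite{CDL, LBL}.

\begin{lemma}\label{endpoint}
Let $\gamma$ be an Euler flow and $\xi$ a unit vector.
\begin{enumerate}
\item[(i)] As $b\to0$, the quotient $b^{-1}\bigl(\gamma(t,a+b\xi)-\gamma(t,a)\bigr)$ converges to $z(t,a)$ uniformly in $t$, in measure with respect to $a$.
\item[(ii)] If the endpoint $\eta$ is $C^1$ and $\norm{D\eta-I}_{L^\infty}<1$, then $A(1,a)=D\eta(a)$ and $\abs{\theta(1,a)}<\pi/2$ for almost every $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximate $u$ in $L^2_tH^1_x$ by smooth fields and apply \eqref{maximal} to the difference. This gives functions $g_r$, tending to zero in $L^2([0,1]\times\T^2)$ as $r\to0$, such that
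\begin{equation*}
\abs{u(t,x')-u(t,x)-\nabla u(t,x)(x'-x)}\le\abs{x'-x}\bigl(g_r(t,x)+g_r(t,x')\bigr)
\end{equation*}
for almost every $(t,x)$ and all $\abs{x'-x}\le r$. For small $b$ the quotient $Z$ in (i) thus satisfies
\begin{equation*}
\abs{\dot Z-L(a)Z}\le\abs Z\bigl(g_r(t,\gamma(t,a))+g_r(t,\gamma(t,a+b\xi))\bigr),\qquad Z(0)=\xi.
\end{equation*}
Gr\"onwall's inequality and area preservation give (i), and hence $A(1,a)=D\eta(a)$ in (ii).

The total change of $\arg Z$ over $[0,1]$ is continuous in $b>0$ and tends to zero as $b\to\infty$. It never equals $\pm\pi/2$, since $Z(1)\cdot\xi>0$. Hence it lies in $(-\pi/2,\pi/2)$. Letting $b\to0$ and using $D\eta(a)\xi\cdot\xi>0$ completes the proof.
\end{proof}

\subsection{Configurations of class \texorpdfstring{$C^1$}{C1}}
For small $\varepsilon_0>0$ let $\mathcal V(\varepsilon_0)$ be the set of area-preserving $C^1$ diffeomorphisms $\eta$ of $\T^2$ with $\norm{D\eta-I}_{L^\infty}<\varepsilon_0$. It is open in a closed subset of $C^1(\T^2,\T^2)$ and is therefore a Baire space.

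\begin{lemma}\label{attainable}
If $\varepsilon_0$ is small, smooth maps are dense in $\mathcal V(\varepsilon_0)$. Every $\eta\in\mathcal V(\varepsilon_0)$ is joined to the identity by a path of area-preserving $C^1$ diffeomorphisms with bounded velocity, and hence of finite $L^2$ length.
\end{lemma}

\begin{proof}
Write a lift of $\eta$ as $(x_1,x_2)\mapsto(X_1,X_2)$. The pair $(x_1,X_2)$ is a global coordinate system, in which
\begin{equation*}
\beta=(x_2-X_2)\,dx_1+(X_1-x_1)\,dX_2
\end{equation*}
is a closed periodic one-form of class $C^1$ with small derivatives. Conversely, by the implicit function theorem, every such form defines an area-preserving diffeomorphism, continuously in the $C^1$ topologies. Mollifying $\beta$ proves the first claim, and the forms $t\beta$ give the required path.
\end{proof}

\section{A sharp inequality for linear motions}\label{inequality}

Let $c\in\R$ and let $X\in\mathfrak{sl}_2(\R)$ satisfy $\det X<\pi^2$. The \emph{model motion} $L_{c,X}$ is the linear motion with
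\begin{equation*}
A(t)=R_{ct}\,e^{tX},\qquad \omega=2c+\curl X.
\end{equation*}
Recall that $X\mapsto e^X$ is a diffeomorphism from $\{\det X<\pi^2\}$ onto the set of matrices in $SL_2(\R)$ with trace greater than $-2$. In this section we show that $L_{c,X}$ minimizes $\Phi+c\,\omega$ on its entire fiber.

\begin{theorem}[Minimality of model motions]\label{sharp}
Let $\bar L=L_{c,X}$, let $L$ belong to the fiber of $\bar L$ and set
\begin{equation*}
\mathcal R=(\Phi+c\,\omega)(L)-(\Phi+c\,\omega)(\bar L).
\end{equation*}
Then, in the coordinates given by any unit vector,
\begin{equation}\label{sharp estimate}
\norm{\dot\lambda-\dot{\bar\lambda}}^2\le C\mathcal R\qquad\text{and}\qquad\norm L\le C(1+\mathcal R),
\end{equation}
where $C$ is locally uniform in $(c,X)$.
\end{theorem}

\begin{remark}
The constant $\pi^2$ cannot be improved. The matrices $X$ with $\det X=\pi^2$ and $\curl X>0$ form an unbounded family of constant motions in a single fiber, all with the same value of $\Phi$.
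\end{remark}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Replacing $A$ by $R_{-ct}A$ changes $(\lambda,\omega,\zeta)$ into $(\lambda-ict,\omega-2c,\zeta)$ and $\Phi$ into $\Phi+c\,\omega-c^2$. We may thus assume that $c=0$. Write $d=\det X$, and let $\theta_1,\zeta_1$ be the common values of $\theta(1),\zeta(1)$. Introduce the variable $\tau=\int_0^ty^2\,dt\in[0,1]$. Substituting \eqref{omega} in \eqref{frame} and completing the square gives
\begin{equation}\label{square}
\Phi(L)=\norm{\dot\theta-\theta_1y^2}^2+\int_0^1\bigl(y_\tau^2-\theta_1^2y^2\bigr)\,d\tau+\theta_1\zeta_1y(0)^2.
\end{equation}
The curve $\bar z=e^{tX}\xi$ solves $\ddot{\bar z}=-d\bar z$. The angular and radial parts of this equation, with $\bar y$ regarded as a function of its own variable $\tau$, give
\begin{equation*}
\dot{\bar\theta}=\theta_1\bar y^2,\qquad \bar y_{\tau\tau}+\theta_1^2\bar y=d\,\bar y^{-3}.
\end{equation*}

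Now set $v(\tau)=y(\tau)/\bar y(\tau)$, and let $\bar t=\int_0^\tau\bar y^{-2}\,d\tau$ be the time variable of $\bar L$. Since $\rho(1)=\bar\rho(1)$ and $dt=v^{-2}d\bar t$, we have
\begin{equation*}
v(0)=v(1),\qquad\int_0^1v^{-2}\,d\bar t=1.
\end{equation*}
We insert $y=v\bar y$ in \eqref{square} and integrate by parts. With $v'=dv/d\bar t$ the result is
\begin{equation*}
\Phi(L)=\norm{\dot\theta-\theta_1y^2}^2+\int_0^1\bigl(v'^2-d\,v^2\bigr)\,d\bar t+B\,v(0)^2,
\end{equation*}
where $B$ depends only on $\bar L$. Taking $L=\bar L$, for which $v=1$ and $\Phi=-d$, shows that $B=0$.

The function $w=v\exp\bigl(i\pi\int_0^{\bar t}v^{-2}\bigr)$ satisfies $w(1)=-w(0)$, so $\int\abs{w'}^2\ge\pi^2\int\abs w^2$. Together with the Cauchy-Schwarz inequality this gives
\begin{equation*}
0\le\pi^2\Bigl(\int_0^1v^2\,d\bar t-1\Bigr)\le\int_0^1v'^2\,d\bar t,
\end{equation*}
which is a form of the planar Blaschke-Santal\'o inequality, cf. \cite{ACW}. Consequently
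\begin{equation}\label{remainder}
\mathcal R\ge\norm{\dot\theta-\theta_1y^2}^2+\Bigl(1-\frac{\max(d,0)}{\pi^2}\Bigr)\int_0^1v'^2\,d\bar t.
\end{equation}

As $v$ takes the value $1$, we obtain $\abs{v-1}\le C\mathcal R^{1/2}$ and hence $\int y^4\,dt\le\max y^2\le C(1+\mathcal R)$. By \eqref{omega} and \eqref{remainder} we get $\abs\omega\le C(1+\mathcal R)$, and then $\norm{\dot\lambda}^2\le C(1+\mathcal R)$ by \eqref{frame}. This proves the second estimate in \eqref{sharp estimate}, and also the first unless $\mathcal R$ is small.

If $\mathcal R$ is small then $\abs{t-\bar t}\le C\mathcal R^{1/2}$, so $y$ and $\bar y$ differ by $O(\mathcal R^{1/2})$ also as functions of time. Since $\rho=\log(y(0)/y)$, this and \eqref{remainder} give $\norm{\lambda-\bar\lambda}_{L^\infty}\le C\mathcal R^{1/2}$. Finally, we expand $\Phi=\norm{\dot\lambda}^2-\theta_1\omega$ on the fiber about its minimizer $\bar\lambda$. The linear terms vanish and \eqref{omega} is affine in $\dot\theta$, so
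\begin{equation*}
\norm{\dot\lambda-\dot{\bar\lambda}}^2\le\mathcal R+C\norm{\lambda-\bar\lambda}_{L^\infty}\bigl(\norm{\lambda-\bar\lambda}_{L^\infty}+\norm{\dot\lambda-\dot{\bar\lambda}}\bigr).
\end{equation*}
The first estimate follows.
\end{proof}

We shall need the same kind of inequality for motions which are only close to a model motion. For $\bar L\in\PP$ and a bounded linear functional $\ell$ on $\PP$, consider the condition
\begin{equation}\label{exposed}
(\Phi+\ell)(L)-(\Phi+\ell)(\bar L)\ge\kappa\norm{\dot\lambda-\dot{\bar\lambda}}^2\quad\text{for all }\xi\text{ and all }L\text{ in the fiber of }\bar L.
\end{equation}
We say that a bounded open set $\NN\subset\PP$ is \emph{uniformly exposed} if \eqref{exposed} holds for every $\bar L\in\NN$, with a fixed $\kappa>0$ and a bounded Borel family $\ell=\ell_{\bar L}$. A linear motion is \emph{exposed} if it lies in such a set. Taking finite unions, we see that every compact set of exposed motions has a uniformly exposed neighborhood.

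\begin{proposition}\label{perturbation}
For every model motion $L_{c,X}$ there exist $\kappa,\varepsilon_1>0$ such that \eqref{exposed} holds whenever
\begin{equation*}
\norm{\bar L-L_{c,X}}\le\varepsilon_1,\qquad\norm{\ell-c\,\omega}_{\PP^*}\le\varepsilon_1,
\end{equation*}
and $\bar L$ is a critical point of $\Phi+\ell$ on its fiber. In particular, every model motion is exposed.
\end{proposition}

\begin{proof}
Let $F=\Phi+c\,\omega$. The fiber of $\bar L$ contains a model motion $L'=L_{c,X'}$ with $\norm{L'-\bar L}\le C\varepsilon_1$. We use the coordinate $\lambda$ and the norm $\norm{\dot\lambda}$ on this fiber. By Theorem~\ref{sharp} the Hessian of $F$ at $L'$ is uniformly positive. Hence there is $r>0$, independent of $\varepsilon_1$, such that $\Phi+\ell$ is uniformly convex on the ball of radius $r$ about $L'$ once $\varepsilon_1$ is small. This ball contains the critical point $\bar L$, so \eqref{exposed} holds on it.

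Outside the ball, $\mathcal R=F(L)-F(L')\ge r^2/C$, and the second estimate in \eqref{sharp estimate} gives
\begin{equation*}
(\Phi+\ell)(L)-(\Phi+\ell)(\bar L)\ge\mathcal R-C\varepsilon_1(1+\mathcal R)\ge\tfrac12\mathcal R
\end{equation*}
for small $\varepsilon_1$. The first estimate in \eqref{sharp estimate} now yields \eqref{exposed}.

For the last assertion take $\ell_{\bar L}=c\,\omega-dF(\bar L)\circ\Pi_{\bar L}$, where $\Pi_{\bar L}$ is the orthogonal projection onto the tangent space of the fiber. The second term is continuous in $\bar L$ and vanishes at $L_{c,X}$.
\end{proof}

\section{Global uniqueness on normal neighborhoods}\label{unique section}

The inverse function theorem shows that a configuration close to the identity in $H^s$ is reached by only one small Euler flow. In this section we remove the smallness assumption on the flow.

\begin{theorem}[Global uniqueness]\label{uniqueness}
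Let $s>2$. There exists $\varepsilon>0$ with the following property. Let $\bar\gamma$ be an Euler flow whose initial velocity has $H^s$ norm less than $\varepsilon$, and let $\gamma$ be any Euler flow with the same endpoint. Then
\begin{equation*}
\gamma(t)=\bar\gamma(t)+tm\qquad\text{for some }m\in\Z^2.
\end{equation*}
\end{theorem}

\begin{proof}
After a Galilean translation the lifts of $\gamma(1)$ and $\bar\gamma(1)$ agree, so that $v=u-\bar u$ has zero mean. Choose $q\in(2,\infty)$ with $H^s\subset W^{2,q}$. The standard energy estimate gives
\begin{equation*}
\norm{\nabla\bar u(t)}_{L^\infty}+\norm{\nabla^2\bar u(t)}_{L^q}\le C\varepsilon,\qquad0\le t\le1.
\end{equation*}
By Lemma~\ref{endpoint} the motions $L(a)$ and $\bar L(a)$ lie in the same fiber for almost every $a$. Put
\begin{equation*}
d(a)=\norm{\dot\lambda(a)-\dot{\bar\lambda}(a)},\qquad D=\int_{\T^2}d(a)^2\,da<\infty.
\end{equation*}
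Proposition~\ref{perturbation}, applied at $L_{0,0}=0$ with $\ell=-d\Phi(\bar L)$, gives $\Phi(L-\bar L)\ge\kappa d^2$. By \eqref{omega} and \eqref{growth} we have $\abs{\omega(L)-\omega(\bar L)}\le C(d+d^2)$. Hence \eqref{frame} yields
\begin{equation}\label{splitting}
\abs{L-\bar L}\le B_1+B_2,\qquad\norm{B_1}_{L^2}^2\le CD,\qquad\norm{B_2}_{L^1}\le CD,
\end{equation}
where $B_1=C(\abs{\dot\lambda-\dot{\bar\lambda}}+d)$, $B_2=Cd^2$ and the norms are taken on $[0,1]\times\T^2$.

Let $Q=\nabla\bar u\circ\gamma-\nabla\bar u\circ\bar\gamma$. Then $\abs Q\le C\varepsilon$ and $\nabla v\circ\gamma=L-\bar L-Q$. Applying \eqref{null} to $v$ we find
\begin{equation*}
\kappa D\le\int_0^1\!\!\int_{\T^2}\bigl(\abs Q\abs{L-\bar L}+\abs Q^2\bigr)\,da\,dt\le C\norm Q_{L^2}D^{1/2}+C\varepsilon D+\norm Q_{L^2}^2.
\end{equation*}
For small $\varepsilon$ this gives
\begin{equation}\label{D bound}
D\le C\norm Q_{L^2}^2.
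\end{equation}

It remains to estimate $Q$. Let $1/p+1/q=1/2$ and $1/q'+1/q=1$. As $v$ has zero mean, $\abs v$ is bounded by the convolution of $\abs{\nabla v}$ with $C\abs x^{-1}$ on the torus. This convolution maps $L^2$ to $L^p$ and $L^1$ to $L^{q'}$. By Gr\"onwall's inequality, area preservation, \eqref{splitting} and \eqref{D bound},
\begin{equation*}
\abs{\gamma(t,a)-\bar\gamma(t,a)}\le C\int_0^1\abs{v(\tau,\gamma(\tau,a))}\,d\tau\le Z_1(a)+Z_2(a),
\qquad\norm{Z_1}_{L^p}^2+\norm{Z_2}_{L^{q'}}\le C\norm Q_{L^2}^2.
\end{equation*}
From \eqref{maximal} we have $\abs Q\le Cg\,(Z_1+Z_2)$, where $g=M\abs{\nabla^2\bar u}\circ\gamma+M\abs{\nabla^2\bar u}\circ\bar\gamma$ satisfies $\norm{g(t)}_{L^q}\le C\varepsilon$. Combining this with $\abs Q\le C\varepsilon$ gives
\begin{equation*}
\abs Q^2\le Cg^2Z_1^2+C\varepsilon gZ_2.
\end{equation*}
H\"older's inequality now shows that $\norm Q_{L^2}^2\le C\varepsilon^2\norm Q_{L^2}^2$. None of the constants depend on $\gamma$. For small $\varepsilon$ we conclude that $Q=0$ and $D=0$, so $\nabla v=0$ and $u=\bar u$.
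\end{proof}

\section{Controllability of linear motions}\label{control}

For a unit vector $\xi$ and $\delta\in\R$ we define the \emph{slide} $S_\xi^\delta:\PP\to\PP$, in the coordinates given by $\xi$, by
\begin{equation*}
(\lambda,\omega)\mapsto(\lambda,\omega-\delta/\sigma).
\end{equation*}
By \eqref{frame} and \eqref{zeta} it acts as
\begin{equation}\label{slide}
L\mapsto L+\frac\delta\sigma\,\frac{z\otimes iz}{\abs z^2},\qquad
A(t)\mapsto A(t)\Bigl(I+\frac\delta\sigma\int_0^t\abs z^{-2}\,d\tau\ \xi\otimes i\xi\Bigr).
\end{equation}
In particular it fixes $\lambda(1)$ and multiplies $A(1)$ on the right by the shear $I+\delta\,\xi\otimes i\xi$. For fixed $\xi$ the slides form a flow, and $S^\delta_\xi$ has Lipschitz constant $1+C\abs\delta$ on bounded sets. They describe the gradients of the Kelvin waves on a linear flow, cf. \cite{CC}.

A \emph{chain} is a curve in $\PP$ made of finitely many segments $\delta\mapsto S_\xi^\delta L$. It is \emph{rational} if each of its directions $\xi$ is parallel to a vector of $\Z^2$.

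\begin{theorem}[Approximate controllability]\label{chow}
Let $\mathcal D\subset\PP$ be open and connected and let $L_0\in\mathcal D$. The motions which can be reached from $L_0$ by a rational chain in $\mathcal D$ are dense in $\mathcal D$.
\end{theorem}

The proof uses nearest points, as in the infinite-dimensional Chow-Rashevskii theorem of Ledyaev \cite{Ledyaev}. The bracket condition is replaced by a computation at large vorticity.

\begin{proof}
A small change of the directions changes a chain only slightly, so we may allow arbitrary directions. Let $\mathcal K$ be the closure of the reachable set. By continuity, a chain in $\mathcal D$ which starts in $\mathcal K$ stays in $\mathcal K$. It suffices to show that $\mathcal K\cap\mathcal D$ is open.

Suppose that it is not. In a Hilbert space the points which have a nearest point in a given closed set are dense \cite{Stechkin}. Hence there are $L\in\mathcal K\cap\mathcal D$ and $P\in\PP\setminus\{0\}$ such that $L$ is a nearest point of $\mathcal K$ to $L+P$. The vector $P$ is then orthogonal to every smooth curve in $\mathcal K$ passing through $L$.

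Fix $\xi$ and use the coordinates $(\lambda,\omega)$. The slide along $\xi$ shows that $P$ annihilates the tangent vector $(0,1)$. Next let $\omega'$ be close to $\omega$ and let $b\in\R$. Slide $L$ along $\xi$ to $(\lambda,\omega')$, then slide by a small variable amount in the direction of $(b+i)\xi$, and finally slide along $\xi$ so as to add $\omega-\omega'$ to the vorticity. This defines a curve in $\mathcal K$ through $L$. The motion $(\lambda,\omega')$ carries $(b+i)\xi$ to $(f+ie^{-2\rho})z$, where
\begin{equation*}
f(t)=b+\int_0^t(2\dot\theta-\omega')e^{-2\rho}\,d\tau.
\end{equation*}
By \eqref{slide}, the $\lambda$-component of the velocity of our curve is a nonzero real multiple of
\begin{equation*}
Y=(f+ie^{-2\rho})\,J,\qquad J(t)=\int_0^t\frac{e^{-2\rho}}{f^2+e^{-4\rho}}\,d\tau.
\end{equation*}
Thus $P$ annihilates $(Y,0)$. Since $Y\in H^1$ depends analytically on $\omega'\in\R$, this holds for all real $\omega'$ and $b$.

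Let $t_0\in(0,1)$, take $\omega'=-\Omega$ with $\Omega\to\infty$ and choose $b$ so that $f(t_0)=0$. Then $\abs{f(t)}\ge\Omega\abs{t-t_0}/C-C$, and hence $0\le J\le C/\Omega$. Moreover $f(t_0+x/\Omega)\to e^{-2\rho(t_0)}x$ for each $x\in\R$. By dominated convergence $\Omega J(t)$ tends to $0$ for $t<t_0$ and to $\pi e^{2\rho(t_0)}$ for $t>t_0$. Since $\abs{(f+ie^{-2\rho})\dot J}\le1$, the functions $Y$ are bounded in $H^1$. Therefore
\begin{equation*}
Y\rightharpoonup\pi e^{2\rho(t_0)}\int_0^t\mathbf 1_{\{\tau>t_0\}}\,e^{-2\rho}\,d\tau\qquad\text{weakly in }H^1.
\end{equation*}
As $t_0$ varies, these limits span a dense subspace of the real $H^1$ functions vanishing at $0$. So $P$ annihilates every variation of $\rho$.

By \eqref{frame}, this means that for almost every $t$ the matrix $P(t)$ is orthogonal to the reflection in the line through $A(t)\xi$. Apply this to three pairwise nonparallel vectors $\xi$. The reflections in three distinct lines span the traceless symmetric matrices, so $P(t)$ is antisymmetric, and hence constant. Finally $P$ is orthogonal to the direction $z\otimes iz/\abs z^2$ of a slide, whose curl is $-1$. Thus $P=0$, a contradiction.
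\end{proof}

We apply this theorem along an unbounded curve of model motions.

\begin{corollary}\label{escape}
There is a neighborhood $\NN_0$ of $0$ in $\PP$ with the following property. For all $L_0\in\NN_0$ and $K,\varepsilon>0$ there is a rational chain of exposed motions from $L_0$ to a motion with $\abs\omega>K$, along which $A(1)$ stays within $\varepsilon$ of its initial value $M_0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{perturbation} all motions near $0$ are exposed. In the coordinates $(\lambda-t\lambda(1),\lambda(1),\zeta(1))$ take a product of small balls about $0$ consisting of exposed motions. Choose $\NN_0$ so small that both $L_0$ and the constant motion $\log M_0$ lie in this product. Let $\mathcal D$ be the component containing $L_0$ of the open set of exposed motions with $\abs{A(1)-M_0}<\varepsilon$. It contains the constant motion $\log M_0$, and hence also $\log M_1$ for some nearby $M_1\in SL_2(\R)$ which is not a rotation.

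Write $M_1x=\alpha x+\beta\bar x$. Then $\abs\alpha^2=1+\abs\beta^2>1$ and $\tr(R_{-c}M_1)=2\operatorname{Re}(e^{-ic}\alpha)$, so there is a first $c_*>0$ at which this trace equals $-2$. For $0\le c<c_*$ write
\begin{equation*}
R_{-c}M_1=e^{X_c},\qquad\det X_c<\pi^2.
\end{equation*}
The model motions $L_{c,X_c}$ all have $A(1)=M_1$ and form a continuous curve in $\mathcal D$. As $c\to c_*$ we have $\det X_c\to\pi^2$. A finite limit point of $X_c$ would give $R_{-c_*}M_1=-I$, which is impossible. Hence $\abs{X_c}\to\infty$, and
\begin{equation*}
(\curl X_c)^2=\abs{X_c}^2+2\det X_c\to\infty.
\end{equation*}
Thus $\mathcal D$ meets the open set $\{\abs\omega>K\}$, and Theorem~\ref{chow} applies.
\end{proof}

\section{Failure of the weak Hopf-Rinow theorem in class \texorpdfstring{$C^1$}{C1}}\label{failure}

We now come to our principal result.

\begin{theorem}[Generic unreachability]\label{main}
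There exists $\varepsilon_0>0$ such that the set of $\eta\in\mathcal V(\varepsilon_0)$ which are not the endpoint of any Euler flow with bounded vorticity is a dense $G_\delta$ subset of $\mathcal V(\varepsilon_0)$.
\end{theorem}

\begin{remark}
By Lemma~\ref{attainable} all these configurations are attainable. They accumulate at the identity in $C^1$, so in this topology the weak Hopf-Rinow property fails even locally.
\end{remark}

The theorem is a consequence of the following statement about smooth configurations.

\begin{proposition}\label{smooth version}
There exists $\varepsilon_0>0$ such that, for every $K>0$, each smooth $\eta_*\in\mathcal V(\varepsilon_0)$ is a $C^1$ limit of smooth area-preserving diffeomorphisms which are not the endpoint of any $K$-flow.
\end{proposition}

\subsection{The response to a fine shear}
Let $\xi$ be a unit vector and $k\in\Z^2$ a positive multiple of $i\xi$. Let $H$ be a smooth $1$-periodic function, and set $h=H''$ and $h_j(a)=h(jk\cdot a)$. Given $\mu\in[0,1]$ and a smooth function $\chi:\T^2\to[0,1]$, let $\varphi_j$ be the time-one map of the divergence-free field
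\begin{equation*}
w_j(a)=-\frac{\mu}{j^2\abs k^2}\,i\nabla\bigl(\chi(a)H(jk\cdot a)\bigr).
\end{equation*}
We have $w_j=O(1/j)$ and $\nabla w_j=\mu\chi h_j\,\xi\otimes i\xi+O(1/j)$. Hence $\varphi_j\to\id$ uniformly, and $\abs{D\varphi_j^{\pm1}-I}\le C\mu$ for large $j$, with $C$ depending only on $h$. Near any compact subset of the interior of $\{\chi=1\}$, and for large $j$, the map $\varphi_j$ translates each line parallel to $\xi$ along itself and
\begin{equation}\label{shear}
D\varphi_j=I+\mu h_j\,\xi\otimes i\xi.
\end{equation}

The next lemma says that, where its linear motions are exposed, a flow responds to such a shear by a slide, up to an error of order $\mu^{3/2}$. For $\mu=0$ it is an instance of the principle that strict quasiconvexity improves weak convergence to strong convergence \cite{EG}. For $\mu>0$ we also use the Lipschitz estimate of Crippa and De Lellis \cite{CDL}.

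\begin{lemma}\label{response}
Fix $K$, $\xi$, $k$, $H$ and a uniformly exposed set $\NN$. There exist $C,\mu_0>0$, depending only on these data, such that the following holds for $0\le\mu\le\mu_0$. Let $\eta$ be a smooth area-preserving diffeomorphism with $\norm{D\eta-I}_{L^\infty}\le\frac12$. Suppose that, along a sequence $j\to\infty$, there are $K$-flows $\gamma_j$ with endpoints $\eta\circ\varphi_j$ which converge to a $K$-flow $\gamma$. Let $E$ be a compact subset of the interior of $\{\chi=1\}$ with $L(a)\in\NN$ for all $a\in E$. Then
\begin{equation*}
\limsup_{j\to\infty}\int_E\bigl\lVert L_j(\varphi_j^{-1}(a))-S_\xi^{\mu h_j(a)}L(a)\bigr\rVert^2\,da\le C\mu^3\abs E.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\hat\gamma_j=\gamma_j\circ\varphi_j^{-1}$ and $\hat L_j=L_j\circ\varphi_j^{-1}=\nabla u_j\circ\hat\gamma_j$. Let $z_j,\lambda_j$ be the coordinates of $\hat L_j$ given by $\xi$, and put
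\begin{equation*}
d_j(a)=\norm{\dot\lambda_j(a)-\dot\lambda(a)},\qquad D=\limsup_{j\to\infty}\int_Ed_j^2\,da<\infty.
\end{equation*}
By \eqref{shear} and Lemma~\ref{endpoint}, $\hat L_j(a)$ lies in the fiber of $S_\xi^{\mu h_j(a)}L(a)$ for almost every $a\in E$. Hence
\begin{equation}\label{fiber distance}
\norm{\hat L_j-S_\xi^{\mu h_j}L}\le Cd_j,\qquad\norm{\hat L_j-L}\le C(d_j+\mu).
\end{equation}
For $d_j\le1$ this follows from the smooth parameterization of the fiber, and for $d_j>1$ from \eqref{frame} and the bound $K$ on the vorticity. It remains to prove that $D\le C\mu^3\abs E$.

\emph{Step 1: the null Lagrangian.} Let $N_a=\Phi+\ell_{L(a)}$. By \eqref{frame} and \eqref{slide}, the function $\delta\mapsto N_a(S_\xi^\delta\hat L_j)$ is affine with slope $G_a(z_j)$, where for a nonvanishing curve $Z$ we set
\begin{equation*}
G_a(Z)=\Bigl(\int_0^1\abs Z^{-2}\,dt\Bigr)^{-1}\Bigl(\theta(1,a)+\ell_{L(a)}\Bigl(\frac{Z\otimes iZ}{\abs Z^2}\Bigr)\Bigr).
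\end{equation*}
Applying \eqref{exposed} to $S_\xi^{-\mu h_j}\hat L_j$, which lies in the fiber of $L$, we obtain
\begin{equation*}
N_a(\hat L_j)-N_a(L)\ge\kappa d_j^2+\mu h_jG_a(z_j).
\end{equation*}
The maps $\hat\gamma_j$ preserve area and converge uniformly to $\gamma$ together with their inverses. By \eqref{weak} we thus have $\hat L_j\rightharpoonup L$ and $\det\hat L_j\rightharpoonup\det L$ in $L^2$, so the integral of the left side over $E$ tends to zero. Since also $h_j\rightharpoonup0$,
\begin{equation}\label{step one}
\kappa D\le\mu\limsup_{j\to\infty}\Bigl|\int_Eh_j\bigl(G_a(z_j)-G_a(z)\bigr)\,da\Bigr|.
\end{equation}

\emph{Step 2: the good set.} Let $\Lambda=2+\sup_{\NN}\norm L$. For $r>0$ define
\begin{equation*}
W_j=\Bigl\{a\in E:\int_0^1M_r\abs{\nabla u_j}(t,\hat\gamma_j(t,a))\,dt\le\Lambda\Bigr\}.
\end{equation*}
We claim that
\begin{equation}\label{bad set}
\limsup_{r\to0}\,\limsup_{j\to\infty}\,\abs{E\setminus W_j}\le C(D+\mu^2\abs E).
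\end{equation}
Indeed, $M_r\abs{\nabla u_j}\le M_r\abs{\nabla u}+M_r\abs{\nabla u_j-\nabla u}$. As $j\to\infty$ and then $r\to0$, the time integral of the first term along $\hat\gamma_j$ converges in $L^2(E)$ to $\int_0^1\abs L\,dt\le\Lambda-2$. For the second term, the maximal theorem and the equicontinuity of $\hat\gamma_j^{-1}$ give
\begin{equation*}
\int_0^1\!\!\int_E\bigl(M_r\abs{\nabla u_j-\nabla u}\bigr)^2\circ\hat\gamma_j\,da\,dt\le C\int_0^1\!\!\int_{E_r}\abs{\hat L_j-\nabla u\circ\hat\gamma_j}^2\,da\,dt,
\end{equation*}
where $E_r$ is a neighborhood of $E$, independent of $j$, which shrinks to $E$ as $r\to0$. The contribution of $E_r\setminus E$ is uniformly small because the gradients are bounded in $L^4$. Also $\nabla u\circ\hat\gamma_j\to L$ in $L^2$. Now \eqref{fiber distance} and Chebyshev's inequality give \eqref{bad set}.

\emph{Step 3: cancellation.} On $E\setminus W_j$ we use the bound $\abs{G_a(z_j)-G_a(z)}\le C(1+d_j^2)$, which follows from \eqref{growth}. Almost everywhere on $W_j$ we have $\abs{\lambda_j}\le\Lambda$, so $z_j$ and $z$ take values in a fixed annulus and $\abs{z_j-z}\le Cd_j$. There Taylor's formula gives
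\begin{equation}\label{taylor}
G_a(z_j)-G_a(z)=\int_0^1b(t,a)\cdot(z_j-z)\,dt+O(d_j^2),
\end{equation}
where $b$ is defined on $[0,1]\times E$, does not depend on $j$ and satisfies $\norm{b(\cdot,a)}\le C$.

By \eqref{maximal} and Gr\"onwall's inequality, there is $C_1$ depending only on $\Lambda$ such that $\hat\gamma_j(t)$ is $C_1$-Lipschitz on every subset of $W_j$ of diameter at most $r/(2C_1)$. Divide $E$ into finitely many measurable pieces of this size and lift them to $\R^2$. On each piece, extend the restriction of $\hat\gamma_j(t)$ to $W_j$ to a $2C_1$-Lipschitz map $\Gamma_j(t)$ of $\R^2$, using McShane's formula on each component. By Lemma~\ref{endpoint}(i) we have $\partial_\xi\Gamma_j=z_j$ almost everywhere on $W_j$.

Since $\partial_\xi h_j=0$, for every test function $\psi$ and every $t$ we have
\begin{equation*}
\int\psi\,h_j\,\partial_\xi\Gamma_j\,da=-\int\partial_\xi\psi\,h_j\,\bigl(\Gamma_j-\Gamma_j(t,0)\bigr)\,da\to0.
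\end{equation*}
Here we used that $h_j\rightharpoonup0$ and that the last factor is precompact for locally uniform convergence. Thus the bounded functions $h_j(\partial_\xi\Gamma_j-z)$ tend weakly to zero on $[0,1]\times E$. It follows that
\begin{equation*}
\Bigl|\int_{W_j}\int_0^1h_j\,b\cdot(z_j-z)\,dt\,da\Bigr|\le C\abs{E\setminus W_j}+o(1)\qquad\text{as }j\to\infty.
\end{equation*}
Combining this with \eqref{step one}, \eqref{bad set} and \eqref{taylor} gives $\kappa D\le C\mu(D+\mu^2\abs E)$. For small $\mu$ the lemma follows.
\end{proof}

\subsection{Forcing large vorticity}
Fix $K>0$. We say that $\eta$ \emph{forces} a Borel set $\mathcal U\subset\T^2\times\PP$ if, for every $K$-flow with endpoint $\eta$, the set $\{a:(a,L(a))\in\mathcal U\}$ has positive measure. If $\eta$ forces a set on which $\abs\omega>K$, then it is not the endpoint of any $K$-flow. We do not know which linear motions a flow to $\eta_*$ uses, so we shall move all the possibilities along their own chains at once.

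\begin{proof}[Proof of Proposition~\ref{smooth version}]
\emph{Step 1: the choice of $\varepsilon_0$.} Consider any Euler flow with endpoint $\eta_*$. By \eqref{null} we have $\int\Phi(L(a))\,da=0$, so $\Phi(L(a))\le0$ on a set of positive measure. By Lemma~\ref{endpoint}, $L(a)$ lies in the fiber of the constant motion $\log D\eta_*(a)$. On this set Theorem~\ref{sharp} therefore applies with $c=0$ and $\mathcal R\le C\varepsilon_0^2$. Together with \eqref{omega} it gives $\norm{L(a)}\le C\varepsilon_0$, with an absolute constant. We fix $\varepsilon_0\le\frac14$ so small that this implies $L(a)\in\NN_0$, the neighborhood of Corollary~\ref{escape}. Then, for every $K$, the map $\eta_*$ forces
\begin{equation*}
\mathcal Z=\{(a,L):L\in\NN_0,\ A(1)=D\eta_*(a)\}.
\end{equation*}

\emph{Step 2: finitely many chains.} Fix $K$ and $0<\varepsilon\le\frac14$. For each $(a,L)\in\mathcal Z$ take the chain given by Corollary~\ref{escape} with $\varepsilon/4$ in place of $\varepsilon$. By compactness of the chain we can choose $r>0$ and an open set $O\times B\ni(a,L)$ such that:
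\begin{enumerate}
\item[(a)] the $2r$-neighborhood $\mathcal T$ of the chain is uniformly exposed;
\item[(b)] $\abs{A(1)-D\eta_*(a')}<\varepsilon/2$ for all motions in $\mathcal T$ and all $a'\in O$;
\item[(c)] $\abs\omega>K$ within distance $2r$ of the end of the chain;
\item[(d)] the same slides, applied to any motion of $B$, keep it within $r$ of the corresponding point of the chain.
\end{enumerate}
Countably many of these sets, say $O_\nu\times B_\nu$, cover $\mathcal Z$.

We claim that $\eta_*$ forces a finite union of them. Otherwise there are $K$-flows $\gamma_j$ with endpoint $\eta_*$ for which $(a,L_j(a))$ avoids the first $j$ sets for almost every $a$. A subsequence converges to a $K$-flow with endpoint $\eta_*$. By Step 1 there are an index $\nu$ and a compact set $E\subset O_\nu$ of positive measure on which the limit satisfies $L(a)\in B_\nu$. Lemma~\ref{response} with $\mu=0$ and $\chi=1$ gives $L_j\to L$ in $L^2(E,\PP)$. As $B_\nu$ is open, this is a contradiction.

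From now on $\nu$ ranges over this finite family, and $\NN=\bigcup_\nu\mathcal T_\nu$. List all the segments of all the chains, one chain after another, and let $\xi_1,\dots,\xi_m$ be their directions. Let $\delta_{\nu,l}$ be the slide parameter of the $l$-th segment if it belongs to the $\nu$-th chain, and zero otherwise. Choose a smooth $1$-periodic $H$ such that $h=H''$ takes each of the finitely many values $\delta_{\nu,l}$ on some interval.

Let $\mu=1/n$ for a large integer $n$. For $0\le p\le mn$ define sets $B_{\nu,p}\subset\PP$ by
\begin{equation*}
B_{\nu,0}=B_\nu,\qquad B_{\nu,p+1}=S_{\xi_l}^{\mu\delta_{\nu,l}}B_{\nu,p}\quad\text{if }(l-1)n\le p<ln,
\end{equation*}
and numbers $e_p$ by
\begin{equation*}
e_0=0,\qquad e_{p+1}=(1+C_2\mu)e_p+C_2\mu^{3/2}.
\end{equation*}
Here $C_2$ is a large constant depending only on $K$, $H$, $\NN$ and the directions. Then $e_p\le C\mu^{1/2}$ for $p\le mn$, and we take $n$ so large that $e_p<\min_\nu r_\nu$. Put
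\begin{equation*}
\mathcal U_p=\bigcup_\nu O_\nu\times\{L:\dist(L,B_{\nu,p})\le e_p\}.
\end{equation*}
By (d), the $\nu$-th part of $\mathcal U_p$ lies in $O_\nu\times\mathcal T_\nu$. By (c), we have $\abs\omega>K$ on $\mathcal U_{mn}$.

\emph{Step 3: the iteration.} We construct smooth area-preserving diffeomorphisms $\eta_p$ which force $\mathcal U_p$ and satisfy
\begin{equation}\label{closeness}
\norm{\eta_p-\eta_*}_{L^\infty}<\varepsilon,\qquad\norm{D\eta_p-D\eta_*}_{L^\infty}<\varepsilon.
\end{equation}
By Step 2 we may take $\eta_0=\eta_*$. Given $\eta_p$, with $(l-1)n\le p<ln$, choose $\chi$ equal to $1$ on $\{\abs{D\eta_p-D\eta_*}\le\varepsilon/2\}$ and supported in $\{\abs{D\eta_p-D\eta_*}<3\varepsilon/4\}$. Let $\varphi_j$ be the shears associated with $\xi_l$, $H$, $\mu$ and $\chi$. Outside the support of $\chi$ we have $\eta_p\circ\varphi_j=\eta_p$, while on the support
\begin{equation*}
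\abs{D(\eta_p\circ\varphi_j)-D\eta_*}\le\tfrac34\varepsilon+C\mu+o(1).
\end{equation*}
Thus, if $n$ was chosen large enough independently of $p$, the maps $\eta_p\circ\varphi_j$ satisfy \eqref{closeness} for all large $j$. We claim that one of them forces $\mathcal U_{p+1}$, and we take it as $\eta_{p+1}$.

If not, for every large $j$ there is a $K$-flow $\gamma_j$ with endpoint $\eta_p\circ\varphi_j$ such that $(a,L_j(a))\notin\mathcal U_{p+1}$ for almost every $a$. A subsequence converges to a $K$-flow with endpoint $\eta_p$. Since $\eta_p$ forces $\mathcal U_p$, there are an index $\nu$ and a compact set $E\subset O_\nu$ of positive measure on which the limit satisfies $\dist(L(a),B_{\nu,p})\le e_p$ and $A(1,a)=D\eta_p(a)$. By (b), the set $E$ lies in the interior of $\{\chi=1\}$.

For large $j$ the set $\{a\in E:h_j(a)=\delta_{\nu,l}\}$ has measure at least $c\abs E$, where $c>0$ depends only on $h$. By Lemma~\ref{response} it has a subset of positive measure on which
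\begin{equation*}
\bigl\lVert L_j(\varphi_j^{-1}(a))-S_{\xi_l}^{\mu\delta_{\nu,l}}L(a)\bigr\rVert\le C_2\mu^{3/2}.
\end{equation*}
As this slide has Lipschitz constant at most $1+C_2\mu$ on $\NN$, we get there
\begin{equation*}
\dist\bigl(L_j(\varphi_j^{-1}(a)),B_{\nu,p+1}\bigr)\le e_{p+1}.
\end{equation*}
Since $\varphi_j^{-1}(E)\subset O_\nu$ for large $j$, this contradicts the choice of $\gamma_j$ and proves the claim.

The map $\eta_{mn}$ satisfies \eqref{closeness} and forces a set on which $\abs\omega>K$. It is therefore not the endpoint of any $K$-flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a positive integer $K$ let $\mathcal F_K$ be the set of $\eta\in\mathcal V(\varepsilon_0)$ which are endpoints of $K$-flows. It is closed by the compactness of the set of $K$-flows, and it has empty interior by Lemma~\ref{attainable} and Proposition~\ref{smooth version}. After a Galilean translation every Euler flow is a $K$-flow for some $K$. The unreachable configurations thus form the complement of $\bigcup_K\mathcal F_K$, which is a dense $G_\delta$ by Baire's theorem.
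\end{proof}

\end{document}
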